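\documentclass{amsart}
\usepackage{amssymb}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}
\newcommand\bt{\mathbf t}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\cores{cores}
\DeclareMathOperator\cd{cd}
\DeclareMathOperator\trdeg{trdeg}
\DeclareMathOperator\Frac{Frac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{remarks*}{Remarks}

\title[On the lifting problem for \'etale cohomology]{On the lifting problem for \'etale cohomology of regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

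\begin{document}

\begin{abstract}
Let $R$ be a regular local ring of positive dimension, essentially of finite type over $\Z$ or over an algebraically closed field. We determine the degrees $n\ge1$ in which all cohomology classes of the residue field, with locally constant coefficients of invertible order, lift to $R$. This happens exactly when $n$ is at least the virtual cohomological dimension of the residue field. Rings of mixed characteristic, ramified or not, are included. As an application, we find the degrees in which approximation of Grunwald--Wang type holds for all finite Galois modules over a finitely generated field.
\end{abstract}

\maketitle

\section{Introduction and main results}
Let $R$ be a local ring with residue field $\kappa$, and let $M$ be a locally constant \'etale sheaf of finite abelian groups on $\spec R$. The \emph{lifting problem} asks whether the reduction map
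\begin{equation}\label{eq:red}
H^n(R,M)\to H^n(\kappa,M)
\end{equation}
is surjective. For Henselian rings this map is bijective. For other rings, the case $n=1$ is the algebraic form of the Grunwald--Wang problem: Wang's counterexample~\cite{Wang} shows that~\eqref{eq:red} is not surjective for $R=\Z_{(2)}$ and $M=\Z/8$. Saltman~\cite{Saltman82,Saltman84} related the lifting of Galois extensions and of central simple algebras to generic extensions and retract rationality. Colliot-Th\'el\`ene and Sansuc~\cite{CTS87} analyzed degree one by means of flasque tori.

This paper treats all degrees. If $m$ is invertible in $R$ and $M=\mu_m^{\otimes n}$, then~\eqref{eq:red} is surjective, because its target is generated by symbols by the norm residue theorem of Rost and Voevodsky~\cite{Voevodsky}. One could therefore hope that obstructions of Wang's type are confined to low degrees or to special rings. We show that they occur over \emph{every} regular local ring of geometric or arithmetic origin that is not a field, and in \emph{every} positive degree below the virtual cohomological dimension of $\kappa$. From that degree on they disappear; see Theorem~\ref{th:main}.

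Let us mention the closest earlier results. Over a global field, a class of degree one can be prescribed at finitely many places where the module is unramified and has invertible order~\cite[Ch.~IX, \S2]{NSW}. For function fields of curves over local and higher local fields, the duality theorems of~\cite{HSS,Izquierdo} relate the defect of approximation to Tate--Shafarevich groups. We have not seen the answer for arbitrary $n$ conjectured in print, and we know no published result that settles~\eqref{eq:red} in all degrees, even for a discrete valuation ring of a complex variety.

\subsection{Definitions and conventions}\label{sect:conv}
We fix a prime $p$ and assume that it is \emph{invertible in all rings, fields, and residue fields of valuations} whose cohomology is considered. Cohomology is \'etale. A \emph{$p$-sheaf} is a locally constant sheaf of finite abelian $p$-groups. If $M$ is killed by $m=p^r$, we put $M(j):=M\otimes\mu_m^{\otimes j}$. The Kummer class of a unit $g$ is denoted by $(g)$.

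The letter $\Lambda$ stands for $\Z$ or for an algebraically closed field. A field $\kappa$ is \emph{finitely generated over $\Lambda$} if it is the fraction field of a domain of finite type over $\Lambda$. For such a field we put
\[
\delta(\kappa):=
\begin{cases}
\trdeg(\kappa/\Lambda)&\text{if $\Lambda$ is a field,}\\
\trdeg(\kappa/\F_\ell)+1&\text{if $\Lambda=\Z$ and $\kappa\supset\F_\ell$,}\\
\trdeg(\kappa/\Q)+2&\text{if $\Lambda=\Z$ and $\kappa\supset\Q$.}
\end{cases}
\]
This number is the virtual cohomological dimension $\cd_p\kappa(\sqrt{-1})$. We only use that it is an upper bound; see~\cite[Ch.~II, \S\S3--4]{Serre}. An integral $\Lambda$-scheme of finite type with function field $\kappa$ has dimension $\delta(\kappa)$ if $\Lambda$ is a field, and $\delta(\kappa)-1$ if $\Lambda=\Z$. A discrete valuation is \emph{divisorial} if its valuation ring is essentially of finite type over $\Lambda$. The henselization of a field $K$ at a valuation $v$ is denoted by $K_v$.

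The notation $H^i(L):=H^i(L,\Z/p)$ is reserved for fields $L$ with a chosen primitive $p^2$-th root of unity. We use this root to identify $\mu_p$ with $\Z/p$. Since $-1$ is a $p$-th power in $L$, we have $(g)\cup(g)=0$ for all $g\in L^\times$. Let $v$ be a discrete valuation of $L$ with residue field $k$ and uniformizer $\pi$. The image of $x\in H^i(L)$ in $H^i(L_v)$ has a unique expression
\begin{equation}\label{eq:witt}
s_\pi x+(\pi)\cup\partial_vx,\qquad s_\pi x\in H^i(k),\quad\partial_vx\in H^{i-1}(k);
\end{equation}
see~\cite[Part~I, \S7]{GMS}. We call $s_\pi x$ the \emph{specialization} and $\partial_vx$ the \emph{residue} of $x$. If $v$ is defined by a prime element $t$ of a regular ring, we also write $\partial_t$ for $\partial_v$.

Let $\bt=(t_1,\dots,t_r)$ be a family in $L^\times$. For $e\in\F_p^r$ put $\bt^e:=\prod t_i^{e_i}$, with exponents represented in $\{0,\dots,p-1\}$. A class $x\in H^i(L)$ is \emph{$\bt$-split} if it vanishes over $L(\sqrt[p]{\bt^e})$ for every $e\ne0$. In particular, a $\bt$-split class is zero as soon as one of these $\bt^e$ is a $p$-th power. A class is \emph{$r$-split} if it is $\bt$-split for some family of length $r$.

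\subsection{Main result}
\begin{theorem}\label{th:main}
Let $R$ be a regular local ring of positive dimension, essentially of finite type over $\Lambda$, whose residue field $\kappa$ has characteristic different from $p$. Let $n\ge1$. The map
\[
H^n(R,M)\to H^n(\kappa,M)
\]
is surjective for all $p$-sheaves $M$ on $\spec R$ if and only if $n\ge\delta(\kappa)$. For $n<\delta(\kappa)$, surjectivity fails for a sheaf killed by $p$.
\end{theorem}

We prove this in Sections~\ref{sect:split}--\ref{sect:end}.

\begin{remarks*}
$\bullet$ For the local ring of a smooth complex variety at the generic point of a proper subvariety $Z$, the condition is $n\ge\dim Z$. For the discrete valuation ring $\Z[x_1,\dots,x_d]_{(\ell)}$, where $\ell\ne p$, it is $n>d$.

$\bullet$ The ``if'' part follows quickly from the norm residue theorem and does not use regularity. The main content of the theorem is the converse.

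$\bullet$ Wang's example has $n=\delta(\kappa)=1$. Hence the assumption on the characteristic cannot be dropped.

$\bullet$ The theorem concerns all coefficient sheaves at once. We do not classify the individual sheaves for which~\eqref{eq:red} is surjective.
\end{remarks*}

The obstruction comes from the next theorem. In general a specialization does not commute with residues, because of the other ramification divisors passing through the closed point. For split classes these divisors contribute nothing.

\begin{theorem}\label{th:commute}
Let $A$ be an excellent regular local ring containing $1/p$ and a primitive $p^2$-th root of unity. Let $f,t_1,\dots,t_n$ be a regular system of parameters of $A$, and let $u\in A^\times$. If $x\in H^{n+1}(\Frac A)$ is $(t_1,\dots,t_n,u)$-split, then
\[
\partial_{t_n}\dotsm\partial_{t_1}\,s_f\,x=s_f\,\partial_{t_n}\dotsm\partial_{t_1}\,x
\]
in $H^1(k)$, where $k$ is the residue field of $A$.
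\end{theorem}

No assumption is made here on the ramification locus of $x$.

\subsection{Application: Grunwald--Wang in higher degrees}
Let $K$ be a field finitely generated over $\Lambda$, and let $M$ be a $p$-sheaf on $\spec K$. For a finite set $S$ of divisorial valuations of $K$ with residue characteristics different from $p$, consider
\begin{equation}\label{eq:approx}
H^n(K,M)\to\bigoplus_{v\in S}H^n(K_v,M).
\end{equation}

\begin{theorem}\label{th:GW}
{\rm(a)} Let $n\ge1$. The map~\eqref{eq:approx} is surjective for all pairs $(M,S)$ with $M$ unramified at $S$ if and only if $n\ge\delta(K)-1$.

{\rm(b)} Let $n\ge2$. The map~\eqref{eq:approx} is surjective for all pairs $(M,S)$ if and only if $n\ge\delta(K)$.
\end{theorem}

For a global field we have $\delta(K)=2$, and part~(a) with $n=1$ is the classical statement recalled above.

Let $F$ be a field. We call a class in $H^n(F,M)$ \emph{decomposable} if it is a sum of classes
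\[
\cores_{L/F}\bigl((g)\cup\beta\bigr),\qquad g\in L^\times,\quad\beta\in H^{n-1}(L,M(-1)),
\]
with $L/F$ finite separable. Decomposability of all classes would be a weak version of the norm residue theorem with coefficients in $M$. (Counterexamples to other generalizations of that theorem are given in~\cite{SY}.)

\begin{theorem}\label{th:dec}
Let $\kappa$ be finitely generated over $\Lambda$, and let $n\ge1$. All classes in $H^n(\kappa,M)$ are decomposable, for all $p$-sheaves $M$, if and only if $n\ge\delta(\kappa)$.
\end{theorem}

\subsection{Outline of the paper}
In Section~\ref{sect:split} we show that certain iterated residues of an $(n+1)$-split class of degree $n$ vanish. Together with Kato's reciprocity law, this gives Theorem~\ref{th:commute}. For $n=1$ and $p=2$, the classes in that theorem are the Brauer classes split by all three quadratic subfields of a biquadratic extension; compare~\cite{CTS77,STW}.

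Section~\ref{sect:frames} contains the geometry. Given finitely many divisors on an integral scheme, we find one irreducible curve meeting all of them transversally. As in Bloch's class field theory~\cite{Bloch}, the curve comes from Hilbert's irreducibility theorem, and this works in mixed characteristic as well. Its equations supply the family $\bt$.

In Section~\ref{sect:end} we attach to $\bt$ a sheaf whose $H^n$ surjects onto the $\bt$-split classes of degree $n+1$. By Theorem~\ref{th:commute}, the values of such a class on two different divisors are tied to each other along the curve. A finite \'etale cover of $\spec R$ with at least two closed points turns this into a proof of Theorem~\ref{th:main}. Theorems~\ref{th:GW} and~\ref{th:dec} are derived in Section~\ref{sect:GW}.

\section{Split classes: Proof of Theorem~\ref{th:commute}}\label{sect:split}

\subsection{Three properties of residues}
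We keep the notation of~\eqref{eq:witt}. If $g=\pi^ag_0$, where $g_0$ is a unit with residue class $\bar g_0$, then~\eqref{eq:witt} gives
\begin{equation}\label{eq:leibniz}
\partial_v\bigl((g)\cup x\bigr)=a\,s_\pi x-(\bar g_0)\cup\partial_vx.
\end{equation}

Next, let $L'/L$ be a finite extension in which the valuation ring of $v$ has finite integral closure. Then
\begin{equation}\label{eq:cores}
\partial_v\circ\cores_{L'/L}=\sum_{w\mid v}\cores_{k(w)/k}\circ\,\partial_w .
\end{equation}
Inseparable extensions are allowed. The corestriction corresponds to the norm in Milnor $K$-theory modulo $p$, for which the formula is proved in~\cite[\S7.4]{GS}.

Finally, let $A_2$ be a two-dimensional excellent regular local ring with residue field $k_2$, and let $z\in H^i(\Frac A_2)$. Kato's reciprocity law~\cite[Prop.~1.7]{Kato} states that
\begin{equation}\label{eq:kato}
\sum_\fq\sum_w\cores_{k(w)/k_2}\partial_w\partial_\fq z=0.
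\end{equation}
Here $\fq$ runs over the height one primes of $A_2$, and $w$ runs over the valuations given by the maximal ideals of the normalization of $A_2/\fq$. Almost all terms are zero.

\subsection{Residues of split classes}
Note that an $r$-split class is also $(r-1)$-split.

\begin{lemma}\label{lm:onestep}
Let $x\in H^i(L)$ be $\bt$-split, where $\bt=(t_1,\dots,t_r)$ and $r\ge1$. Let $v$ be a discrete valuation of $L$.

{\rm(i)} If $t_a,\dots,t_r$ are units at $v$, then $\partial_vx$ is $(\bar t_a,\dots,\bar t_r)$-split.

{\rm(ii)} In every case $\partial_vx$ is $(r-1)$-split, and $s_\pi x$ is $r$-split for a suitable uniformizer~$\pi$.
\end{lemma}
\begin{proof}
Let $k$ be the residue field, and let $E\subset\F_p^r$ be the subspace of those $e$ for which $p$ divides $v(\bt^e)$. For $e\in E$ the element $\bt^e$ is a unit times a $p$-th power. Reducing this unit defines a homomorphism $\theta\colon E\to k^\times/k^{\times p}$. The extension $L_v(\sqrt[p]{\bt^e})$ is unramified, with residue field $k(\sqrt[p]{\theta(e)})$. If $e\ne0$, then $x$ vanishes in this extension. By uniqueness in~\eqref{eq:witt}, both $\partial_vx$ and $s_\pi x$ vanish over $k(\sqrt[p]{\theta(e)})$. Thus both classes are split by the image under $\theta$ of any linearly independent family in $E$.

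This proves~(i). As $\dim E\ge r-1$, it also proves~(ii), except for the claim about $s_\pi x$ when $E\ne\F_p^r$. In that case some $\bt^e$ equals a uniformizer $\pi$ up to a $p$-th power. The field $L_v(\sqrt[p]\pi)$ has residue field $k$, so $H^i(k)$ injects into its cohomology. Both $x$ and $(\pi)$ vanish over this field. Hence $s_\pi x=0$ by~\eqref{eq:witt}.
\end{proof}

A \emph{$j$-fold residue} of a class over $L$ is its image under a composition $\partial_{v_j}\dotsm\partial_{v_1}$, where $v_1$ is a discrete valuation of $L$, and $v_{a+1}$ is a discrete valuation of the residue field of $v_a$. The $0$-fold residue is the class itself.

\begin{lemma}\label{lm:vanish}
Let $y\in H^i(L)$ be $(i+1)$-split.

{\rm(i)} If $i\ge1$, then all $(i-1)$-fold residues of $y$ are zero.

{\rm(ii)} For every $g\in L^\times$, all $i$-fold residues of $(g)\cup y$ are zero.
\end{lemma}
\begin{proof}
(i) Let $i=1$, and let $y$ be $(t_1,t_2)$-split. By Kummer theory $y$ is a multiple of $(t_1)$ and a multiple of $(t_2)$. If $y\ne0$, then $(t_1)$ and $(t_2)$ are linearly dependent. So some $\bt^e$ with $e\ne0$ is a $p$-th power, which forces $y=0$. For $i>1$, the class $\partial_{v_1}y$ has degree $i-1$ and is $i$-split by Lemma~\ref{lm:onestep}(ii). We conclude by induction.

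(ii) If $i=0$, then $y=0$, since restriction is injective on $H^0$. Let $i\ge1$, and choose a uniformizer $\pi$ for $v_1$ as in Lemma~\ref{lm:onestep}(ii). By~\eqref{eq:leibniz},
\[
\partial_{v_1}\bigl((g)\cup y\bigr)=a\,s_\pi y-(\bar g_0)\cup\partial_{v_1}y .
\]
The class $s_\pi y$ has degree $i$ and is $(i+1)$-split, so the remaining $i-1$ residues kill it by~(i). They kill the second term by induction on $i$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:commute}}
We argue by induction on $n$; for $n=0$ the two sides are identical. Let $n\ge1$. Apply~\eqref{eq:kato} to the localization $A_2$ of $A$ at the prime $(f,t_1)$ and to the class $z:=(f)\cup x$. By~\eqref{eq:leibniz}, the prime $(f)$ contributes $\partial_{t_1}s_fx$, and the prime $(t_1)$ contributes
\[
-\partial_f\bigl((f)\cup\partial_{t_1}x\bigr)=-s_f\partial_{t_1}x .
\]

Let $\fq$ be any other height one prime of $A_2$. All of $f,t_1,\dots,t_n,u$ are units at $\fq$. Hence $\partial_\fq z=-(\bar f)\cup y$, where $y:=\partial_\fq x$ has degree $n$ and is $(n+1)$-split by Lemma~\ref{lm:onestep}(i). Apply $\partial_{t_n}\dotsm\partial_{t_2}$ to the contribution of $\fq$. Since $A$ is excellent, we may use~\eqref{eq:cores} at each of the $n-1$ steps. The result is a sum of corestrictions of $n$-fold residues of $-(\bar f)\cup y$. It is zero by Lemma~\ref{lm:vanish}(ii). Therefore
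\[
\partial_{t_n}\dotsm\partial_{t_2}\partial_{t_1}s_fx=\partial_{t_n}\dotsm\partial_{t_2}s_f(\partial_{t_1}x).
\]
By Lemma~\ref{lm:onestep}(i), the class $\partial_{t_1}x$ is $(t_2,\dots,t_n,u)$-split. The induction hypothesis for $A/(t_1)$ now gives the assertion.\qed

\section{Frames}\label{sect:frames}
We shall apply Theorem~\ref{th:commute} at several points at once, and we need the iterated residue on its right-hand side to be the same for all of them. This section provides parameters with that property.

\subsection{Definition of frames}
\begin{definition}\label{def:frame}
Let $B$ be a semilocal Dedekind domain of dimension one, with maximal ideals $\fq_1,\dots,\fq_h$. An \emph{$n$-frame} on $B$ consists of an excellent regular semilocal subring $A\subset B$ with maximal ideals $\fm_1,\dots,\fm_h$, elements $f,t_1,\dots,t_n\in A$, and a unit $u\in A^\times$, such that

(i) for every $j$, the elements $f,t_1,\dots,t_n$ form a regular system of parameters of $A_{\fm_j}$, and the localization of $A_{\fm_j}$ at the prime $(f)$ is $B_{\fq_j}$;

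(ii) for every $i\le n$, the ideal $(t_1,\dots,t_i)$ of $A$ is prime;

(iii) for every $j$, the image of $u$ in $A/\fm_j$ is not a $p$-th power.
\end{definition}

By~(i), the elements $t_1,\dots,t_n,u$ are units of $B$.

\begin{proposition}\label{pr:frame}
Let $B$ be as in Definition~\ref{def:frame}. Suppose that $B$ is essentially of finite type over $\Lambda$ and contains $1/p$ and a primitive $p$-th root of unity. If $1\le n<\delta(B/\fq_1)$, then $B$ has an $n$-frame.
\end{proposition}

\subsection{A curve through finitely many points}
We use Hilbert's irreducibility theorem in the following form~\cite[Prop.~13.4.1]{FJ}. Let $O$ be $\Z$ or a polynomial ring in one variable over a field, and put $K_0:=\Frac O$. Let $U\subset\A^d_{K_0}$ be a dense open subset, and let $U'\to U$ be finite \'etale, with $U'$ integral. Then there is $c\in O^d\cap U(K_0)$ over which the fiber is the spectrum of a field. Rescaling the coordinates, we may require $c\in(\pi O)^d$ for any given nonzero $\pi\in O$.

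\begin{lemma}\label{lm:curve}
Let $Y$ be a regular integral affine scheme of finite type over $\Lambda$, of dimension $d+1\ge2$. Let $A_0$ be its semilocal ring at closed points $P_1,\dots,P_h$. Let $f\in A_0$ be a member of a regular system of parameters at each $P_j$. Then there are $t_1,\dots,t_d\in A_0$ such that $f,t_1,\dots,t_d$ is a regular system of parameters at each $P_j$, and $A_0/(t_1,\dots,t_i)$ is a domain for every $i\le d$.
\end{lemma}
\begin{proof}
All the rings $\cO_{Y,P_j}$ have dimension $d+1$. Let $J$ be the Jacobson radical of $A_0$. By the Chinese remainder theorem there are $\tau_1,\dots,\tau_d\in J$ completing $f$ to a regular system of parameters at each $P_j$. This property is preserved if the $\tau_i$ are changed by elements of $fA_0+J^2$. We choose a subring $O\subset A_0$ and a nonzero element $\pi\in O\cap(fA_0+J^2)$, distinguishing two cases.

\emph{Case 1: $\Lambda$ is a field, or $Y$ has positive characteristic.} Then $Y$ is of finite type over a perfect field $k$, namely $\Lambda$ or the prime field. The functions $f,\tau_1,\dots,\tau_d$ define a map to $\A^{d+1}_k$ that is \'etale at the points $P_j$. Put $O:=k[f]$ and $\pi:=f$.

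\emph{Case 2: $\Lambda=\Z$ and $Y$ is flat over $\Z$.} Put $O:=\Z$, and let $\pi\in J^2$ be the square of the product of the residue characteristics of the $P_j$. We change the $\tau_i$ modulo $J^2$, one after another, so that
\[
\dim A_0/(\pi,\tau_1,\dots,\tau_i)\le d-i .
\]
At step $i$ we have to avoid finitely many nonmaximal primes. None of them contains $J^2$, so this is possible by prime avoidance for cosets~\cite[Thm.~124]{Kaplansky}.

In both cases $A_0/(\pi,\tau_1,\dots,\tau_d)$ has dimension zero. After shrinking $Y$ around the $P_j$, we obtain a morphism $\tau\colon Y\to\A^d_O$ that is quasi-finite at $P_1$. Its source and target are integral of dimension $d+1$, so it is dominant and generically finite. It is generically \'etale: in Case~1 by construction, and in Case~2 because the function fields have characteristic zero. Thus $Y_{K_0}\to\A^d_{K_0}$ is finite \'etale over a dense open subset. Choose $c\in(\pi O)^d$ over which its fiber is the spectrum of a field, and put $t_i:=\tau_i-c_i$.

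The elements $f,t_1,\dots,t_d$ still form a regular system of parameters at each $P_j$. Hence $D:=A_0/(t_1,\dots,t_d)$ is a finite product of one-dimensional regular domains. Since $D/\pi D=A_0/(\pi,\tau_1,\dots,\tau_d)$ has dimension zero, $\pi$ is nonzero in every factor $D'$ of $D$. On the other hand, $\pi$ lies in every maximal ideal of $D'$. So the kernel of $O\to D'$ is strictly contained in another prime of $O$, and it must be zero. It follows that $D$ embeds into $D\otimes_OK_0$. The latter ring is a localization of the coordinate ring of the fiber over $c$, which is a field. Therefore $D$ is a domain.

Finally, the spectrum of $A_0/(t_1,\dots,t_i)$ is regular. It is connected, because all its closed points lie on the irreducible subscheme $\spec D$. Hence it is integral.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:frame}}
Write $B$ as a localization of the coordinate ring of an integral affine $\Lambda$-scheme $Y$ of finite type. Let $Z_j\subset Y$ be the prime divisor corresponding to $\fq_j$. The ring $B$ is a principal ideal domain; let $f$ generate $\fq_1\dotsm\fq_h$. We shrink $Y$ around the generic points of the $Z_j$ so that the following hold. The elements $f$, $1/p$, and the root of unity are functions on $Y$; the scheme $Y$ is regular; the zero scheme of $f$ is regular and is the disjoint union of the $Z_j$.

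Put $d:=\dim Z_1=\dim Y-1$. The hypothesis on $n$ says that $n+1\le d$ if $\Lambda$ is a field, and that $n\le d$ if $\Lambda=\Z$. Choose closed points $P_j\in Z_j$, and take $A_0$ and $t_1,\dots,t_d$ from Lemma~\ref{lm:curve}.

If $\Lambda$ is a field, put $u:=t_{n+1}$. If $\Lambda=\Z$, the residue fields of the $P_j$ are finite and contain a primitive $p$-th root of unity. In this case we choose $u\in A_0^\times$ whose image in each of these fields is not a $p$-th power.

Let $\fm_j\subset A_0$ be the preimage of the prime $(f,t_1,\dots,t_n)\cO_{Y,P_j}$. These primes have height $n+1$, and they are distinct because the $Z_j$ are disjoint. Let $A$ be the semilocalization of $A_0$ at $\fm_1,\dots,\fm_h$. Then $u\in A^\times$. Conditions~(i) and~(ii) of Definition~\ref{def:frame} follow from Lemma~\ref{lm:curve} by localization, and $A\subset\bigcap_jB_{\fq_j}=B$.

The field $A/\fm_j$ is the fraction field of the regular local ring $\cO_{Y,P_j}/(f,t_1,\dots,t_n)$. In this ring, $u$ is either a regular parameter or a unit whose residue class is not a $p$-th power. So $u$ is not a $p$-th power in the ring. By normality it is not one in the fraction field either, which is~(iii).\qed

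\section{End of the proof of Theorem~\ref{th:main}}\label{sect:end}

\subsection{High degrees}\label{sect:high}
Let $X$ be a connected scheme, let $M$ be a $p$-sheaf on $X$ killed by $m=p^r$, and put $N:=M(-n)$. Choose a connected finite Galois cover $\tilde X\to X$, with group $G$, on which $N$ is constant. Put
\[
P:=\bigoplus_{(H,\nu)}(\Z/m)[G/H],
\]
where $H$ runs over the subgroups of $G$ and $\nu$ runs over $N^H$. Define $P\to N$ by $gH\mapsto g\nu$. This map is surjective on the invariants of every subgroup of $G$. Twisting, we get a surjection of sheaves $P(n)\to M$. Its source is a sum of direct images of $\mu_m^{\otimes n}$ from the covers $\tilde X/H$.

\begin{lemma}\label{lm:high}
Let $\spec F\to X$ be a morphism, where $F$ is a field with $\cd_pF(\sqrt{-1})\le n$. Then $H^n(F,P(n))\to H^n(F,M)$ is surjective.
\end{lemma}
\begin{proof}
The obstruction to lifting a class lies in $H^{n+1}(F,C)$, where $C$ is the kernel of $P(n)\to M$. For odd $p$ this group is zero. For $p=2$ we use that, in degrees above $\cd_2F(\sqrt{-1})$, the cohomology of $F$ with coefficients in a $2$-sheaf injects into the product of the cohomology groups of the real closures of $F$; see~\cite[\S7]{Scheiderer}. So it suffices to treat a real closed field $F$. Its Galois group has order two. By periodicity of the cohomology of this group, cup product with $(-1)^{\cup n}$ maps $H^0(F,N)$ onto $H^n(F,M)$. The lemma follows, since $H^0(F,P)\to H^0(F,N)$ is surjective.
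\end{proof}

Now take $X=\spec R$, and suppose that $n\ge\delta(\kappa)$. Each $\tilde X/H$ is the spectrum of a finite \'etale $R$-algebra $R_H$. The ring $R_H\otimes_R\kappa$ is a finite product of fields, so $H^n(R_H\otimes_R\kappa,\mu_m^{\otimes n})$ is generated by products of Kummer classes of units~\cite{Voevodsky}. These units lift to $R_H$. Thus $H^n(R,P(n))\to H^n(\kappa,P(n))$ is surjective. By Lemma~\ref{lm:high}, so is~\eqref{eq:red}. This proves the ``if'' part of Theorem~\ref{th:main}.

\subsection{The sheaf attached to a family of units}\label{sect:sheaf}
Let $T$ be a ring containing $1/p$ and a root of the cyclotomic polynomial $\Phi_{p^2}$. Let $\bt=(t_1,\dots,t_n,u)$ be a family of units of $T$. Consider the finite \'etale cover
\[
\rho\colon\coprod_{0\ne e\in\F_p^{n+1}}\spec T[w]/(w^p-\bt^e)\longrightarrow\spec T,
\]
and define a $p$-sheaf $M_\bt$ by the exact sequence
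\[
0\to\Z/p\to\rho_*(\Z/p)\to M_\bt\to0 .
\]
Its formation commutes with base change. If $L$ is a field over $T$, then the image of the connecting map
\[
b\colon H^n(L,M_\bt)\to H^{n+1}(L)
\]
is exactly the group of $\bt$-split classes. This group contains
\[
\xi:=(t_1)\cup\dots\cup(t_n)\cup(u).
\]
Indeed, the cup product of classes of degree one is alternating, and the factors of $\xi$ become linearly dependent over each $L(\sqrt[p]{\bt^e})$ with $e\ne0$.

\begin{proposition}\label{pr:obstruction}
Let $B$ be a ring with an $n$-frame, containing $1/p$ and a primitive $p^2$-th root of unity. Suppose that $h\ge2$, and put $\bt:=(t_1,\dots,t_n,u)$. Let $\alpha_1\in H^n(B/\fq_1,M_\bt)$ satisfy $b(\alpha_1)=\xi$. Then no class in $H^n(B,M_\bt)$ reduces to $\alpha_1$ at $\fq_1$ and to $0$ at $\fq_2$.
\end{proposition}
\begin{proof}
Suppose that $\alpha$ is such a class. Let $x\in H^{n+1}(\Frac B)$ be the restriction of $b(\alpha)\in H^{n+1}(B,\Z/p)$. Then $x$ is $\bt$-split. Its specialization $s_fx$ at $\fq_j$ is the reduction of $b(\alpha)$. So it equals $\xi$ for $j=1$ and $0$ for $j=2$.

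By condition~(ii) of Definition~\ref{def:frame}, the class
\[
x':=\partial_{t_n}\dotsm\partial_{t_1}x\in H^1\bigl(\Frac A/(t_1,\dots,t_n)\bigr)
\]
is the same whether we compute it in $A_{\fm_1}$ or in $A_{\fm_2}$. Applying Lemma~\ref{lm:onestep}(i) $n$ times, we see that $x'$ vanishes after adjoining $\sqrt[p]u$. Hence $x'=c\cdot(u)$ for some $c\in\F_p$. Theorem~\ref{th:commute} for the ring $A_{\fm_j}$ gives
\[
\partial_{t_n}\dotsm\partial_{t_1}s_fx=c\cdot(\bar u)\quad\text{in }H^1(A/\fm_j).
\]
The left-hand side is $(\bar u)$ for $j=1$, and it is $0$ for $j=2$. By condition~(iii), $(\bar u)\ne0$ in both cases. Thus $c=1$ and $c=0$, a contradiction.
\end{proof}

\subsection{Low degrees}
Let $R$ be as in Theorem~\ref{th:main}, and suppose that $1\le n<\delta(\kappa)$. Dividing $R$ by all but one of the elements of a regular system of parameters, we get a discrete valuation ring $V$ with residue field $\kappa$.

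The field $\Frac V$ has a normal model of finite type over $\Lambda$, of dimension at least two, on which $p$ is invertible. This model has infinitely many prime divisors. Choose one whose valuation $v'$ is different from that of $V$. By weak approximation there is $g$ in the maximal ideal of $V$ with $v'(g)=-1$. Lift $g$ to the maximal ideal of $R$, and put
\[
R':=R[y,z]/\bigl(y^2-y-g,\ \Phi_{p^2}(z)\bigr).
\]
This is a finite \'etale $R$-algebra, since $1+4g$ and $p$ are units.

Let $V_1$ be a direct factor of $V[z]/(\Phi_{p^2})$ that is a domain. The valuation $v'$ is unramified in $\Frac V_1$, whereas a root of $y^2-y-g$ would have value $-1/2$. So this polynomial is irreducible over $\Frac V_1$. It follows that
\[
B:=V_1[y]/(y^2-y-g)
\]
is a semilocal Dedekind domain. It is a direct factor of $R'\otimes_RV$. It has at least two maximal ideals, because $y^2-y$ has two distinct roots in $\kappa$. Its residue fields are finite over $\kappa$, so they have the same invariant $\delta$.

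By Proposition~\ref{pr:frame}, the ring $B$ has an $n$-frame. Extend the units $t_1,\dots,t_n,u$ by $1$ to the other factors of $R'\otimes_RV$, and lift them to $R'$. The lifts are units, because the kernel of $R'\to R'\otimes_RV$ lies in the Jacobson radical. They form a family $\bt$, which defines a sheaf $M_\bt$ on $\spec R'$.

The ring $R'\otimes_R\kappa$ is a product of fields, among which are $B/\fq_1$ and $B/\fq_2$. Choose $\alpha_1\in H^n(B/\fq_1,M_\bt)$ with $b(\alpha_1)=\xi$, and extend it by zero to the other factors. By Proposition~\ref{pr:obstruction}, the resulting class is not in the image of
\[
H^n(R',M_\bt)\to H^n(R'\otimes_R\kappa,M_\bt).
\]
This map coincides with~\eqref{eq:red} when $M$ is the direct image of $M_\bt$ on $\spec R$. The sheaf $M$ is locally constant and is killed by $p$. Theorem~\ref{th:main} is proved.\qed

\begin{remark}
For semilocal rings there are explicit examples with coefficients coming from a ground field. Let $F:=\C(t_1,\dots,t_n,u)$, and let $B$ be the semilocal ring of $\A^1_F=\spec F[s]$ at $s=0$ and $s=1$. Let $A$ be the semilocalization of $\C(u)[s,t_1,\dots,t_n]$ at $(s,t_1,\dots,t_n)$ and $(s-1,t_1,\dots,t_n)$. With $f:=s(s-1)$, this is an $n$-frame. Hence evaluation at $0$ and $1$ gives a map $H^n(B,M_\bt)\to H^n(F,M_\bt)^{\oplus2}$ that is not surjective. Here $M_\bt$ is a Galois module over $F$ split by an extension with group $(\Z/p)^{n+1}$.
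\end{remark}

\section{Proofs of Theorems~\ref{th:GW} and~\ref{th:dec}}\label{sect:GW}
The next lemma is a transfer argument of the kind used by Gillet~\cite{Gillet} for discrete valuation rings.

\begin{lemma}\label{lm:transfer}
If $\alpha_v\in H^n(K_v,M)$ is decomposable for every $v\in S$, then $(\alpha_v)_{v\in S}$ lies in the image of~\eqref{eq:approx}.
\end{lemma}
\begin{proof}
By additivity we may suppose that $\alpha_v=\cores_{E/K_v}((g)\cup\beta)$ for one $v$, and that the other components are zero. The field $E$ is separable algebraic over $K$. So there is a finite subextension $L/K$ such that $E=LK_v$, and such that $g$ and $\beta$ are defined over $L$. Then $E=L_w$ for a valuation $w$ above $v$.

Choose $g'\in L^\times$ such that $g'/g$ is a principal unit at $w$, and $g'$ is a principal unit at all other valuations of $L$ above $S$. Principal units are $m$-th powers in the henselizations, for every power $m$ of $p$. Since $L\otimes_KK_{v'}=\prod_{w'\mid v'}L_{w'}$ for $v'\in S$, the class $\cores_{L/K}((g')\cup\beta)$ has the required localizations.
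\end{proof}

We also need two observations.

(A) If $\cd_pF(\sqrt{-1})\le n$, then every class in $H^n(F,M)$ is decomposable. Indeed, apply Lemma~\ref{lm:high} with $X=\spec F$. On the summand indexed by $(H,\nu)$, the map in that lemma is $\gamma\mapsto\cores(\gamma\cup\nu)$, and $\gamma$ is a sum of symbols.

(B) Let $V$ be the ring of a discrete valuation $v$ of $K$, with residue field $\kappa$ and uniformizer $\pi$. Let $M$ be a $p$-sheaf on $\spec V$. The map
\[
\iota\colon H^n(\kappa,M)=H^n(V^h,M)\to H^n(K_v,M)
\]
preserves decomposability, because finite separable extensions and units lift from $\kappa$ to $V^h$. As in~\eqref{eq:witt}, its target is generated by its image and by products with $(\pi)$. By the Mayer--Vietoris sequence for the henselization, a class $\alpha\in H^n(\kappa,M)$ lifts to $V$ if and only if $\iota(\alpha)$ comes from $H^n(K,M)$.

\begin{proof}[Proof of Theorem~\ref{th:GW}]
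(a) The residue field $\kappa$ of a divisorial valuation satisfies $\delta(\kappa)=\delta(K)-1$. Suppose that $n\ge\delta(K)-1$ and that $M$ is unramified at $S$. By~(A) and~(B), all classes in $H^n(K_v,M)$ are decomposable for $v\in S$, and Lemma~\ref{lm:transfer} applies. Suppose that $n<\delta(K)-1$. Apply Theorem~\ref{th:main} to the ring of any divisorial valuation $v$ of residue characteristic different from $p$. By~(B), the map~\eqref{eq:approx} is not surjective for the resulting sheaf and $S=\{v\}$.

(b) The fields $K_v$ are algebraic over $K$. So for $n\ge\delta(K)$ surjectivity follows from~(A) and Lemma~\ref{lm:transfer}.

Let $2\le n<\delta(K)$, and let $K'$ be obtained from $K$ by adjoining a primitive $p^2$-th root of unity. Choose a regular model of $K$ of finite type over $\Lambda$ on which $p$ is invertible. Its normalization $Y$ in $K'$ is \'etale over it. Let $t_1,t_2,\dots$ be a regular system of parameters at a closed point of $Y$. Put $u:=t_{n+1}$ if $\Lambda$ is a field. If $\Lambda=\Z$, let $u$ be a unit at this point whose residue class is not a $p$-th power. Let $A$ be the localization at the prime $(t_1,\dots,t_n)$. As in the proof of Proposition~\ref{pr:frame}, the class $(\bar u)$ is nonzero over the residue field of $A$.

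Put $\bt:=(t_1,\dots,t_n,u)$, and let $v_1,v_2$ be the valuations of $K'$ defined by $t_1,t_2$. Choose $\alpha_1\in H^n(K'_{v_1},M_\bt)$ with $b(\alpha_1)=\xi$. Suppose that $\alpha\in H^n(K',M_\bt)$ has localizations $\alpha_1$ at $v_1$ and $0$ at $v_2$. Then $x:=b(\alpha)$ is $\bt$-split, and
\[
\partial_{t_1}x=(t_2)\cup\dots\cup(t_n)\cup(u),\qquad\partial_{t_2}x=0 .
\]
Write~\eqref{eq:kato} for $x$ and the localization of $A$ at $(t_1,t_2)$, and apply $\partial_{t_n}\dotsm\partial_{t_3}$. For a prime $\fq$ other than $(t_1)$ and $(t_2)$, the class $\partial_\fq x$ is $(n+1)$-split. Its contribution vanishes by~\eqref{eq:cores} and Lemma~\ref{lm:vanish}(i). What remains is the equality $(\bar u)=0$, a contradiction.

Let $M$ be induced from $M_\bt$, and let $S$ consist of the restrictions of $v_1$ and $v_2$ to $K$. By Shapiro's lemma, \eqref{eq:approx} is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dec}]
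For $n\ge\delta(\kappa)$ use~(A). For $n<\delta(\kappa)$, apply Theorem~\ref{th:main} to $V:=\kappa[s]_{(s)}$. We get a $p$-sheaf $M$ and a class $\alpha\in H^n(\kappa,M)$ that does not lift to $V$. A decomposable class would lift, by~(B) and Lemma~\ref{lm:transfer}. Hence $\alpha$ is not decomposable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloch}
S.~Bloch.
\newblock Algebraic $K$-theory and classfield theory for arithmetic surfaces.
\newblock {\em Ann. of Math. (2)}, 114:229--265, 1981.

\bibitem{CTS77}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La $R$-\'equivalence sur les tores.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 10:175--229, 1977.

\bibitem{CTS87}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock Principal homogeneous spaces under flasque tori: applications.
\newblock {\em J. Algebra}, 106:148--205, 1987.

\bibitem{FJ}
M.~Fried and M.~Jarden.
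\newblock {\em Field arithmetic}.
\newblock Springer, Berlin, third edition, 2008.

\bibitem{GMS}
S.~Garibaldi, A.~Merkurjev, and J.-P. Serre.
\newblock {\em Cohomological invariants in Galois cohomology}.
\newblock University Lecture Series 28. Amer. Math. Soc., Providence, RI, 2003.

\bibitem{GS}
P.~Gille and T.~Szamuely.
\newblock {\em Central simple algebras and Galois cohomology}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem{Gillet}
H.~Gillet.
\newblock Gersten's conjecture for the $K$-theory with torsion coefficients of a discrete valuation ring.
\newblock {\em J. Algebra}, 103:377--380, 1986.

\bibitem{HSS}
D.~Harari, C.~Scheiderer, and T.~Szamuely.
\newblock Weak approximation for tori over $p$-adic function fields.
\newblock {\em Int. Math. Res. Not.}, (10):2751--2783, 2015.

\bibitem{Izquierdo}
D.~Izquierdo.
\newblock Th\'eor\`emes de dualit\'e pour les corps de fonctions sur des corps locaux sup\'erieurs.
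\newblock {\em Math. Z.}, 284:615--642, 2016.

\bibitem{Kaplansky}
I.~Kaplansky.
\newblock {\em Commutative rings}.
\newblock University of Chicago Press, Chicago, revised edition, 1974.

\bibitem{Kato}
K.~Kato.
\newblock A Hasse principle for two dimensional global fields.
\newblock {\em J. Reine Angew. Math.}, 366:142--183, 1986.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, Berlin, second edition, 2008.

\bibitem{Saltman82}
D.~J. Saltman.
\newblock Generic Galois extensions and problems in field theory.
\newblock {\em Adv. Math.}, 43:250--283, 1982.

\bibitem{Saltman84}
D.~J. Saltman.
\newblock Retract rational fields and cyclic Galois extensions.
\newblock {\em Israel J. Math.}, 47:165--215, 1984.

\bibitem{Scheiderer}
C.~Scheiderer.
\newblock {\em Real and \'etale cohomology}.
\newblock Lecture Notes in Mathematics 1588. Springer, Berlin, 1994.

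\bibitem{Serre}
J.-P. Serre.
\newblock {\em Galois cohomology}.
\newblock Springer, Berlin, 1997.

\bibitem{STW}
D.~B. Shapiro, J.-P. Tignol, and A.~R. Wadsworth.
\newblock Witt rings and Brauer groups under multiquadratic extensions, II.
\newblock {\em J. Algebra}, 78:58--90, 1982.

\bibitem{SY}
M.~Spiess and T.~Yamazaki.
\newblock A counterexample to generalizations of the Milnor--Bloch--Kato conjecture.
\newblock {\em J. K-Theory}, 4:77--90, 2009.

\bibitem{Voevodsky}
V.~Voevodsky.
\newblock On motivic cohomology with $\Z/l$-coefficients.
\newblock {\em Ann. of Math. (2)}, 174:401--438, 2011.

\bibitem{Wang}
S.~Wang.
\newblock A counter-example to Grunwald's theorem.
\newblock {\em Ann. of Math. (2)}, 49:1008--1009, 1948.

\end{thebibliography}
\end{document}
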